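\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[bookmarks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\ma}{\mathfrak{M}_A}
\newcommand{\h}[1]{\widehat{#1}}
\newcommand{\hh}[1]{\widehat{#1}\setminus #1}
\newcommand{\vep}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title{Every nontrivial hull contains every dendrite}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is proved that if a unital commutative Banach algebra has metrizable
maximal ideal space, then each point off the Shilov boundary is joined to the
Shilov boundary by an arc, and each neighborhood of such a point contains a
copy of every dendrite. In particular, every nontrivial polynomial hull contains
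arcs. In the opposite direction, a nontrivial polynomial hull in $\C^2$ with no
simple closed curve is constructed. Consequently, a compact, locally connected,
metrizable space embeds in every nontrivial polynomial hull if and only if it
contains no simple closed curve. This gives the sharp form of Stolzenberg's
theorem on hulls without analytic discs and of Izzo's theorem on hulls without
topological discs.
\end{abstract}

\maketitle

\section{Introduction}

By the maximum principle, a bounded analytic variety whose boundary lies in a
compact set $X\subset\C^N$ is contained in the polynomial hull $\h X$. The early
hope that such varieties account for all hulls ended in 1963, when Gabriel
Stolzenberg \cite{Stol} found a hull that is \emph{nontrivial} (that is,
$\h X\neq X$) and has no analytic discs. Weaker kinds of structure have since
been ruled out in turn. Garth Dales and Joel Feinstein \cite{DF} gave a
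nontrivial hull for which the invertible elements are dense in $P(X)$, the
uniform closure on $X$ of the polynomials. Brian Cole, Swarup Ghosh, and Alexander
Izzo \cite{CGI} gave one whose Gleason parts are single points. Izzo \cite{Izzo}
then showed that a nontrivial hull need not contain even a topological disc.

These examples raise the question of what a nontrivial hull \emph{must} contain.
For compact, locally connected spaces we give the complete answer.

\begin{theorem}\label{classification}
For a compact, locally connected, metrizable space $D$, the following are
equivalent.
\begin{enumerate}
\item[(a)] $D$ embeds in $\hh X$ whenever $X$ is a compact set in some $\C^N$
with nontrivial hull.
\item[(b)] $D$ embeds in $\h X$ whenever $X$ is a compact set in $\C^2$ with
nontrivial hull.
\item[(c)] $D$ contains no simple closed curve.
\end{enumerate}
\end{theorem}

The implication (b)$\Rightarrow$(c) strengthens the main example of \cite{Izzo}
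by replacing discs with circles. The implication (c)$\Rightarrow$(a), which is
the heart of the paper, says that the removal of structure can go no further.

We have not found even the case of an arc in the literature. It is a classical
consequence of Shilov's idempotent theorem that each point of $\h X$ is joined
to $X$ by a compact connected subset of $\h X$. But a compact connected set need
not contain any arc, as the pseudo-arc shows. Evgeny Poletsky \cite{Pol} and
Shangquan Bu and Walter Schachermayer \cite{BS} describe the hull by means of
sequences of analytic discs, and Julien Duval and Nessim Sibony \cite{DS}
describe it by means of positive currents. The discs, however, need not lie in
the hull, and a Hausdorff limit of discs can itself be a pseudo-arc.

The positive half of Theorem~\ref{classification} comes from a general statement
about Banach algebras. We write $\ma$ for the maximal ideal space of a unital
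commutative Banach algebra $A$, and $\Gamma_A$ for its Shilov boundary. An
\emph{arc} is a space homeomorphic to $[0,1]$. A \emph{Peano continuum} is a
compact, connected, locally connected, metrizable space, and a \emph{dendrite} is
a Peano continuum containing no simple closed curve. Every finite tree is a
dendrite, but a dendrite can also have a dense set of branch points of infinite
order.

The main result of the paper is the following.

\begin{theorem}\label{general}
Let $A$ be a unital commutative Banach algebra such that $\ma$ is metrizable,
and let $x\in\ma\setminus\Gamma_A$.
\begin{enumerate}
\item[(i)] There is an arc in $\ma$ from $x$ to a point of $\Gamma_A$. Given
countably many elements of $A$ whose Gelfand transforms are nonzero at $x$, the
arc can be chosen so that none of these transforms has a zero on it.
\item[(ii)] For every dendrite $D$, every point $a\in D$, and every neighborhood
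$U$ of $x$ in $\ma$, there is an embedding of $D$ in $U$ that takes $a$ to $x$.
\end{enumerate}
\end{theorem}

Every separable algebra satisfies the hypothesis. Thus, for instance, a separable
algebra whose maximal ideal space contains no arc has $\Gamma_A=\ma$.
Metrizability cannot be omitted. In the maximal ideal space of $H^\infty$ no path
can leave the open unit disc, because every sequence in the disc that tends to
the unit circle has an interpolating subsequence, and such a subsequence does not
converge.

For hulls in $\C^N$ the proof also gives a modulus of continuity.

\begin{corollary}\label{hulls}
Let $X\subset\C^N$ be compact. Each point of $\h X$ is joined to $X$ by a path
in $\h X$ that is H\"older continuous of every order less than $1/2$. In
particular, if $X$ is path connected, then so is $\h X$. Each nonempty relatively
open subset of $\hh X$ contains a copy of every dendrite. The same assertions hold
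for the rational hull.
\end{corollary}

The negative half of Theorem~\ref{classification} comes from the next two results.

\begin{theorem}\label{squares}
Let $A$ be a unital commutative Banach algebra in which the squares are dense.
Then $\ma$ contains no simple closed curve.
\end{theorem}

\begin{theorem}\label{example}
There is a compact subset $X$ of the unit sphere in $\C^2$ such that $\h X\neq X$
and the squares are dense in $P(X)$. In particular, $\h X$ contains no simple
closed curve.
\end{theorem}

In this hull any two points are joined by at most one arc. Yet by
Theorem~\ref{general}, each point of $\hh X$ is the common endpoint of infinitely
many arcs that are otherwise disjoint. We do not know whether every nontrivial
hull contains a rectifiable arc, and we do not attempt to extend
Theorem~\ref{classification} to spaces that are not locally connected.

The arcs are obtained as limits of random walks whose steps are distributed
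according to Jensen measures. The connection between martingales and
plurisubharmonicity is an old one, found for example in the work of Bernard
Gaveau \cite{Gav} and in \cite{BS}, and the passage to the limit is the dyadic
chaining argument familiar from Brownian motion. What we add is the use of these
ideas to find topological structure inside an arbitrary hull. The step from arcs
to dendrites rests on the fact that the walk avoids any given countable set,
together with the version of Menger's theorem for continua.

Theorem~\ref{squares} is closely related to \cite[Theorem~1.4]{Izzo}. It can be
deduced from the theorem of \v Cirka that is used there, but we include a short
direct proof. The set in Theorem~\ref{example} is a variant of the one constructed
by John Wermer \cite{Wermer}. The idea of destroying structure by making the
squares dense is due to Cole \cite{Cole}, and square roots were used for that
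purpose in the setting of hulls in \cite{CGI} and \cite{Izzo}.

\section{The proofs}

Replacing $A$ by the uniform closure of its algebra of Gelfand transforms changes
neither $\ma$ nor $\Gamma_A$, and it preserves density of the squares. We
therefore assume throughout that $A$ is a uniform algebra on $\ma$. We will use
the following four classical theorems. The first three can be found in
\cite[Chapters~II and~III]{Gam}.

\begin{enumerate}
\item[(R)] (Rossi \cite{Rossi}.) If $V$ is a nonempty open subset of $\ma$
disjoint from $\Gamma_A$, then $\partial V$ is nonempty and
$|f(y)|\leq\max_{\partial V}|f|$ for all $y\in V$ and $f\in A$.
\item[(B)] (Bishop.) If $L\subset\ma$ is compact, $y\in\ma$, and
$|f(y)|\leq\max_L|f|$ for all $f\in A$, then $L$ carries a \emph{Jensen measure}
for $y$. This is a probability measure $\mu$ such that
$\log|f(y)|\leq\int\log|f|\,d\mu$ for all $f\in A$. Applying the inequality to
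$e^{\pm f}$ shows that $\operatorname{Re}f(y)=\int\operatorname{Re}f\,d\mu$.
\item[(AR)] (Arens and Royden.) Every continuous map of $\ma$ into
$\C\setminus\{0\}$ is homotopic to an invertible element of $A$.
\item[(M)] (N\"obeling \cite{Nob} and Zippin \cite{Zip}; see also \cite{Why}.)
Let $a$ and $b$ be distinct points of a Peano continuum that are not separated by
any set of fewer than $n$ other points. Then there are $n$ arcs from $a$ to $b$,
any two of which meet only at $a$ and $b$.
\end{enumerate}

The first lemma produces the paths.

\begin{lemma}\label{path}
Let $u_1,u_2,\ldots$ be real parts of functions in $A$ that together separate the
points of $\ma$ and satisfy $\sum_j\|u_j\|^2\leq1$. Let $x\in\ma\setminus\Gamma_A$,
and let $g_1,g_2,\ldots$ be functions in $A$ that are nonzero at $x$. Then there is
a continuous map $\omega:[0,1]\to\ma$ with $\omega(0)=x$ and
$\omega(1)\in\Gamma_A$ such that no $g_k\circ\omega$ has a zero and each
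$u_j\circ\omega$ is H\"older continuous of every order less than $1/2$.
\end{lemma}

\begin{proof}
We may assume that $\|g_k\|\leq1$ for all $k$. The formula
\[
d(y,z)=\Bigl(\sum_j\bigl(u_j(y)-u_j(z)\bigr)^2\Bigr)^{1/2}
\]
defines a continuous metric on the compact space $\ma$. Hence $d$ induces the
topology of $\ma$. Note that $d\leq2$.

Fix a positive integer $n$, put $\vep=4\cdot2^{-n/2}$, and let
\[
E=\{y\in\ma:d(y,\Gamma_A)\geq2\vep\}.
\]
For $y\in E$, apply (R) to the open ball of radius $\vep$ about $y$, and then
apply (B). This gives a Jensen measure $\mu_y$ for $y$ carried by the sphere
$\{z:d(z,y)=\vep\}$.

We can choose $\mu_y$ to be a Borel function of $y$. Indeed, consider all pairs
$(y,\mu)$ in which $y\in E$ and $\mu$ is a Jensen measure for $y$ with
$\int|d(z,y)-\vep|\,d\mu(z)=0$. Since $\int\log|f|\,d\mu$ is upper semicontinuous
in $\mu$ for the weak-$*$ topology, these pairs form a compact metrizable space.
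This space projects onto $E$, and a continuous surjection between compact
metrizable spaces has a Borel right inverse \cite[Section~I.4]{Par}. For
$y\notin E$, let $\mu_y$ be the point mass at $y$.

Let $Z_0,Z_1,\ldots,Z_{2^n}$ be the Markov chain on $\ma$ with $Z_0=x$ and
transition probabilities $\mu_y$. It takes steps of length exactly $\vep$ while it
is in $E$, and it stops once it leaves $E$. For each $j$, the sequence $u_j(Z_i)$ is
a martingale whose increments are bounded by $\vep$. For each $k$, the sequence
$-\log|g_k(Z_i)|$ is a nonnegative supermartingale with finite initial value.
Write $\omega_n(i2^{-n})=Z_i$, and put
$L_k=2^{k+2}\bigl(1-\log|g_k(x)|\bigr)$. We claim that each of the following three
statements fails with probability at most $1/4$:
\begin{gather}
d\bigl(\omega_n(1),\Gamma_A\bigr)<8\cdot2^{-n/2};\label{end}\\
\bigl|u_j\bigl(\omega_n((i+1)2^{-l})\bigr)-u_j\bigl(\omega_n(i2^{-l})\bigr)\bigr|
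\leq12\sqrt{j+l}\;2^{-l/2}\label{modulus}\\
\text{for all $j\geq1$, $0\leq l\leq n$, and $0\leq i<2^l$};\notag\\
\bigl|g_k\bigl(\omega_n(i2^{-n})\bigr)\bigr|\geq e^{-L_k}
\quad\text{for all $k\geq1$ and $0\leq i\leq2^n$}.\label{avoid}
\end{gather}

If \eqref{end} fails, then $Z_{2^n}\in E$, so all $2^n$ steps have length $\vep$.
Martingale increments are orthogonal, and $2^n\vep^2=16$. Therefore
\[
4\geq\Exp\,d(Z_{2^n},x)^2=\sum_{i=0}^{2^n-1}\Exp\,d(Z_{i+1},Z_i)^2
\geq16\,\Prob(Z_{2^n}\in E),
\]
which proves the claim for \eqref{end}.

The difference in \eqref{modulus} is a sum of $2^{n-l}$ martingale increments, each
bounded by $\vep$. By the Azuma--Hoeffding inequality \cite[E14.2]{Wil}, the
probability that its modulus exceeds $\lambda$ is at most
\[
2\exp\bigl(-\lambda^2/(2\cdot2^{n-l}\vep^2)\bigr)=2\exp(-2^l\lambda^2/32).
\]
Thus \eqref{modulus} fails with probability at most
\[
\sum_{j\geq1}\sum_{l\geq0}2^l\cdot2e^{-4(j+l)}<1/4.
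\]

Finally, by the maximal inequality for nonnegative supermartingales, the
probability that $-\log|g_k(Z_i)|>L_k$ for some $i$ is at most
$-\log|g_k(x)|/L_k\leq2^{-k-2}$. Summing over $k$ proves the claim for
\eqref{avoid}.

For each $n$ we can therefore fix one outcome $\omega_n$ that satisfies
\eqref{end}, \eqref{modulus}, and \eqref{avoid}. Since $\ma$ is compact, some
subsequence of $(\omega_n)$ converges at every dyadic rational in $[0,1]$. The
limit $\omega$ satisfies $\omega(0)=x$, $\omega(1)\in\Gamma_A$, and
$|g_k\circ\omega|\geq e^{-L_k}$, and it satisfies the inequality in
\eqref{modulus} for every $l\geq0$.

Let $s<t$ be dyadic rationals with $t-s\leq2^{-l}$. Then $[s,t]$ is a finite union
of nonoverlapping dyadic intervals of length at most $2^{-l}$, no three of which
have the same length. Hence
\[
\bigl|u_j(\omega(t))-u_j(\omega(s))\bigr|
\leq24\sum_{m\geq l}\sqrt{j+m}\;2^{-m/2}\leq C_j\sqrt{l+1}\;2^{-l/2},
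\]
where $C_j$ depends only on $j$. So each $u_j\circ\omega$ is H\"older continuous of
every order less than $1/2$ on the dyadic rationals. Because
$\sum_j\|u_j\|^2<\infty$, it follows that $\omega$ is uniformly continuous with
respect to $d$. Its continuous extension to $[0,1]$ has the required properties.
\end{proof}

The second lemma is purely topological. It lets us add a branch at a prescribed
point, at the price of rerouting the existing branches near that point. By an
\emph{arc from $x$} we mean an arc that has $x$ as an endpoint. Its \emph{initial
subarcs} are its subarcs that contain $x$.

\begin{lemma}\label{star}
Let $x$ be a point of a metric space $Y$. Suppose that for every countable set
$F\subset Y\setminus\{x\}$ there is an arc from $x$ that misses $F$. Let $k\geq0$,
and let $J_1,\ldots,J_k$ be arcs from $x$, any two of which meet only at $x$, with
other endpoints $t_1,\ldots,t_k$. Then for every neighborhood $U$ of $x$, the set
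$U\cup J_1\cup\cdots\cup J_k$ contains $k+1$ arcs from $x$, any two of which meet
only at $x$, and $k$ of which end at $t_1,\ldots,t_k$ respectively.
\end{lemma}

\begin{proof}
If some arc from $x$ misses each of the sets $J_i\setminus\{x\}$, then we simply
adjoin a short initial subarc of it. Suppose there is no such arc. Then $k\geq1$,
and every arc from $x$ belongs to at least one of the families
\[
\cA_i=\{\alpha:\text{every initial subarc of $\alpha$ meets $J_i\setminus\{x\}$}\},
\qquad i=1,\ldots,k.
\]

Call a family of arcs from $x$ \emph{negligible} if some countable subset of
$Y\setminus\{x\}$ meets every arc in the family. A countable union of negligible
families is negligible, and by hypothesis the family of all arcs from $x$ is not.
After renumbering, we may thus assume that $\cA_1$ is not negligible.

Let $\sigma:[0,1]\to J_1$ be a homeomorphism with $\sigma(0)=x$. Let
$U_1\supset U_2\supset\cdots$ be open balls about $x$, contained in $U$, whose
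radii tend to zero. For each $m$, every arc in $\cA_1$ has an initial subarc that
lies in $U_m$ and ends at a point of $\sigma((0,1])$. Since $(0,1]$ is a countable
union of intervals $(s,1]$, there is an $s_m\in(0,1)$ such that the family
\[
\cA^m=\{\alpha\in\cA_1:\text{some initial subarc of $\alpha$ lies in $U_m$ and
ends in $\sigma((s_m,1])$}\}
\]
is not negligible. Decreasing $s_m$ only enlarges this family, so we may assume
that $(s_m)$ decreases strictly to $0$.

Fix $m$, and let $(y_1,\ldots,y_k)$ be a point of the compact space
\[
H_m=\sigma([s_{m+1},s_m])\times J_2\times\cdots\times J_k.
\]
Some $\alpha\in\cA^m$ misses $\{y_1,\ldots,y_k\}\setminus\{x\}$. A sufficiently
short initial subarc of $\alpha$ misses $\sigma([s_{m+1},1])$, and hence meets
$\sigma((0,s_{m+1}))$. Consequently, $\alpha$ has a subarc $\beta$ such that
\begin{equation}\label{bridge}
\text{$\beta\subset U_m\setminus\{x\}$, and $\beta$ joins
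$\sigma((0,s_{m+1}))$ to $\sigma((s_m,1])$.}
\end{equation}
The arc $\beta$ contains none of $y_1,\ldots,y_k$, even if some of these points
equal $x$. Since $\beta$ is compact, it also contains no coordinate of any nearby
point of $H_m$. By the compactness of $H_m$, there is a \emph{finite} family
$\cB_m$ of arcs satisfying \eqref{bridge} such that, for every point of $H_m$,
some member of $\cB_m$ contains none of the coordinates of that point.

Let $Q$ be the union of $J_1,\ldots,J_k$ and all the arcs in all the families
$\cB_m$. Then $Q$ is a compact connected subset of
$U\cup J_1\cup\cdots\cup J_k$. For large $m$, the union of $\sigma([0,s_m])$ with
the arcs in $\cB_m,\cB_{m+1},\ldots$ is a continuum of small diameter, and the rest
of $Q$ is covered by finitely many arcs in $Q$. Thus $Q$ is a finite union of
continua of arbitrarily small diameter. By Sierpi\'nski's criterion
\cite[Chapter~VIII]{Nad}, $Q$ is a Peano continuum.

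Put $t_0=\sigma(s_1)$. Form a Peano continuum $Q'$ by attaching to $Q$ new arcs
$W_0,\ldots,W_k$, where $W_i$ runs from $t_i$ to a new point $b$ and meets $Q$ only
at $t_i$, and any two of the $W_i$ meet only at $b$. We claim that for every set
$F\subset Q'\setminus\{x,b\}$ with at most $k$ points, there is a path from $x$ to
$b$ in $Q'\setminus F$.

The $k$ arcs $J_i\cup W_i$ ($1\leq i\leq k$) run from $x$ to $b$ and are otherwise
disjoint. So we may assume that $F=\{y_1,\ldots,y_k\}$ with $y_i\in J_i\cup W_i$.
If $y_1\notin\sigma([0,s_1])$, then $\sigma([0,s_1])\cup W_0$ is the desired path.
Otherwise $y_1\in\sigma([s_{m+1},s_m])$ for some $m$. Replacing by $x$ those $y_i$
that are not in $Q$ gives a point of $H_m$, so some $\beta\in\cB_m$ misses $F$. Now
follow $J_1$ from $x$ to the endpoint of $\beta$ in $\sigma((0,s_{m+1}))$, then
follow $\beta$, then follow $J_1$ from the other endpoint of $\beta$ to $t_1$, and
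finally follow $W_1$. This path misses $F$, and the claim is proved.

By (M), there are $k+1$ arcs in $Q'$ from $x$ to $b$, any two of which meet only at
$x$ and $b$. Each of them consists of an arc in $Q$ from $x$ to some $t_i$,
followed by $W_i$. No $W_i$ is used twice, so each is used exactly once. The parts
of these $k+1$ arcs that lie in $Q$ are the arcs we seek.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Since $\ma$ is metrizable, $A$ is separable, so there are functions $u_j$ as in
Lemma~\ref{path}. The image of the path given by that lemma is a Peano continuum,
and hence contains an arc from $x$ to $\omega(1)$. This proves (i).

If $y\in\ma\setminus\Gamma_A$ and $z\neq y$, then some function in $A$ vanishes at
$z$ but not at $y$. Hence by (i), the hypothesis of Lemma~\ref{star} holds, with
$Y=\ma$, at every point of $\ma\setminus\Gamma_A$.

To prove (ii), fix a metric $d$ on $\ma$ and a number $\rho>0$ such that the open
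ball $V$ of radius $\rho$ about $x$ lies in $U\setminus\Gamma_A$. Fix also a metric
$d_D$ on $D$. We use the usual approximation of a dendrite by trees
\cite[Chapter~X]{Nad}. Let $a_1=a,a_2,a_3,\ldots$ be a dense sequence in $D$, and
let $T_n$ be the smallest subcontinuum containing $a_1,\ldots,a_n$. Then
$T_1=\{a\}$, each $T_n$ is a finite tree, and $T_{n+1}$ is either equal to $T_n$ or
obtained from it by attaching an arc at one endpoint. Let $r_n:D\to T_n$ be the
continuous retraction that sends each point $v$ to the first point of $T_n$ on the
unique arc from $v$ to $a$. Then $r_n\circ r_{n+1}=r_n$. Because nearby points of
$D$ are joined by small arcs, the numbers $\eta_n=\max_{v\in D}d_D(v,r_n(v))$ tend
to zero.

We will construct embeddings $\phi_n:T_n\to V$ with $\phi_n(a)=x$. There is only
one choice for $\phi_1$. Suppose $\phi_1,\ldots,\phi_n$ have been chosen, and put
$G_n=\phi_n\circ r_n$. Points of $D$ at distance greater than $2\eta_n$ have
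different images under $G_n$. By compactness, there is a $c_n>0$ such that
\begin{equation}\label{separate}
d\bigl(G_n(v),G_n(w)\bigr)\geq c_n\quad\text{whenever}\quad
d_D(v,w)\geq2\eta_n+1/n.
\end{equation}
Put $\vep_n=2^{-n-2}\min\{\rho,c_1,\ldots,c_n\}$. We will choose $\phi_{n+1}$ so
that
\begin{equation}\label{close}
d\bigl(\phi_{n+1}(v),\phi_n(r_n(v))\bigr)<\vep_n\quad\text{for all $v\in T_{n+1}$}.
\end{equation}
These inequalities keep all the images within distance $\rho/4$ of $x$, and hence
in $V$.

If $T_{n+1}=T_n$, take $\phi_{n+1}=\phi_n$. Otherwise $T_{n+1}=T_n\cup I$, where
$I$ is an arc from a point $p$ and $I\cap T_n=\{p\}$. Let $y=\phi_n(p)$, and let $k$
be the number of branches of $T_n$ at $p$. Choose a closed neighborhood $S$ of $p$
in $T_n$ that consists of $k$ short arcs $I_1,\ldots,I_k$ from $p$, one in each
branch. (If $T_n$ is a point, then $k=0$ and $S=\{p\}$.) We take these arcs so
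short that they contain no branch point of $T_n$ other than possibly $p$, that
$a\notin S$ unless $a=p$, and that $\phi_n(S)$ lies in the open ball of radius
$\vep_n/2$ about $y$.

Let $R$ be the closure of $T_n\setminus S$. It meets $S$ only in the endpoints of
the $I_i$ other than $p$. Choose an open ball $U'$ about $y$, of radius less than
$\vep_n/2$, that misses $\phi_n(R)$. Apply Lemma~\ref{star} at the point $y$ to the
arcs $\phi_n(I_i)$ and the neighborhood $U'$. We obtain arcs
$J_0',J_1',\ldots,J_k'$ from $y$ in $U'\cup\phi_n(S)$, any two of which meet only
at $y$, such that $J_i'$ has the same endpoints as $\phi_n(I_i)$ for $i\geq1$.
These arcs can meet $\phi_n(R)$ only in those endpoints.

Define $\phi_{n+1}$ to agree with $\phi_n$ on $R\cup\{p\}$, to map $I_i$
homeomorphically onto $J_i'$ with the same values at the endpoints as $\phi_n$, and
to map $I$ homeomorphically onto $J_0'$. Then $\phi_{n+1}$ is an embedding and
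$\phi_{n+1}(a)=x$. On $S\cup I$, both $\phi_{n+1}$ and $\phi_n\circ r_n$ take their
values within distance less than $\vep_n/2$ of $y$, and elsewhere they agree. Thus
\eqref{close} holds, and the induction is complete.

By \eqref{close} and the identity $r_n\circ r_{n+1}=r_n$, the maps $G_n$ converge
uniformly to a continuous map $G:D\to V$ with $G(a)=x$. Moreover, for every $n$
and every $v\in D$,
\[
d\bigl(G(v),G_n(v)\bigr)\leq\sum_{m\geq n}\vep_m\leq c_n/4.
\]
If $v\neq w$, then \eqref{separate} applies for large $n$ and gives
$d(G(v),G(w))\geq c_n/2>0$. So $G$ is injective. Since $D$ is compact, $G$ is an
embedding.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{hulls}]
The maximal ideal space of $P(X)$ is $\h X$, and the Shilov boundary is contained
in $X$. Apply Lemma~\ref{path}, taking $u_1,\ldots,u_{2N}$ to be small positive
multiples of the real coordinate functions and taking the remaining $u_j$ to be
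zero. This gives the H\"older paths. The assertion about dendrites follows from
Theorem~\ref{general}(ii). For the rational hull, use in place of $P(X)$ the
uniform closure of the rational functions holomorphic near $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{squares}]
Since squaring is continuous, the $n$th powers are dense in $A$ whenever $n$ is a
power of $2$. Suppose that $\gamma\subset\ma$ is a simple closed curve, and let $B$
be the uniform closure of $A|\gamma$. We first show that the maximal ideal space
of $B$ is $\gamma$.

That space consists of the points $x\in\ma$ such that $|f(x)|\leq\max_\gamma|f|$
for all $f\in A$. Let $x$ be such a point, and let $\mu$ be a Jensen measure for
$x$ on $\gamma$, as provided by (B). It suffices to show that every $f\in A$ with
$f(x)=0$ vanishes on the support of $\mu$, for then that support is $\{x\}$.

Suppose that some such $f$ does not vanish on the support of $\mu$. We may assume
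that $\|f\|<1$. There is an arc $I\subset\gamma$ with $\mu(I)>0$ on which $f$ has
no zero. Write $f=e^\varphi$ on $I$, with $\varphi$ continuous. Given a power $n$
of $2$, choose $h\in A$ with $h^n$ so close to $f$ that $\|h\|\leq1$, that
$|h(x)|\leq1/2$, and that $h^n=e^\psi$ on $I$ for a continuous function $\psi$ with
$|\psi-\varphi|\leq1$. The continuous function $he^{-\psi/n}$ on $I$ takes its
values among the $n$th roots of unity, so it is a constant $c$. Hence on $I$ we
have $|c-h|=|1-e^{\psi/n}|\leq C/n$, with $C$ independent of $n$. Jensen's
inequality now gives
\[
-\log2\leq\log|c-h(x)|\leq\int\log|c-h|\,d\mu\leq\mu(I)\log(C/n)+\log2,
\]
which is false for large $n$. Thus the maximal ideal space of $B$ is $\gamma$.

By (AR), some function in $B$ is zero-free on $\gamma$ and has winding number $1$
along $\gamma$. Every function sufficiently close to it has the same two
properties. But the squares are dense in $B$, and a zero-free square has even
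winding number. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{example}]
Let $\Omega$ be the open unit ball in $\C^2$. Let $g_1,g_2,\ldots$ be a sequence in
which every polynomial on $\C^2$ with coefficients in $\mathbb Q+i\mathbb Q$ occurs
infinitely often. We will choose nonconstant polynomials $p_k$, each having a zero
$x_k$ with $|x_k|<1/2$, such that the compact sets
\[
K_k=\{z\in\overline\Omega:|p_k(z)|\leq1/k\}
\]
decrease. Begin with $p_1=z_1$. Given $p_k$, put
\[
p_{k+1}=(p_k/\vep_k)^2-g_k,
\]
where $\vep_k>0$ is small. On $K_{k+1}$ we have
$|p_k|^2\leq\vep_k^2\bigl(1+\max_{\overline\Omega}|g_k|\bigr)$, so
$K_{k+1}\subset K_k$ if $\vep_k$ is small enough. Also,
$\vep_k^2p_{k+1}=p_k^2-\vep_k^2g_k$ tends to $p_k^2$ as $\vep_k\to0$. Apply
Hurwitz's theorem on a complex line through $x_k$ on which $p_k$ does not vanish
identically. It shows that for small $\vep_k$, the polynomial $p_{k+1}$ is
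nonconstant and has a zero $x_{k+1}$ with $|x_{k+1}|<1/2$.

Set $X=\partial\Omega\cap\bigcap_kK_k$. The algebraic curve $\{p_k=0\}$ meets
$\partial\Omega$, so $X$ is nonempty. The maximum principle on this curve gives,
for every polynomial $f$,
\[
|f(x_k)|\leq\max_{K_k\cap\partial\Omega}|f|.
\]
The right side decreases to $\max_X|f|$. Therefore every limit point of the
sequence $(x_k)$ lies in $\h X$. Such a point has norm at most $1/2$, so it is not
in $X$.

On $X$ we have $|(p_k/\vep_k)^2-g_k|\leq1/(k+1)$ for every $k$. By the choice of
the sequence $(g_k)$, the squares are dense in $P(X)$. The last assertion now
follows from Theorem~\ref{squares}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{classification}]
That (a) implies (b) is clear, and (b) implies (c) by Theorem~\ref{example}.
Suppose that (c) holds. Being compact and locally connected, $D$ has finitely many
components, and each of them is a dendrite. If $\hh X$ is nonempty, then by
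Corollary~\ref{hulls} it is infinite, so it contains any given finite number of
disjoint nonempty relatively open sets. By the same corollary, we can embed the
components of $D$ in different ones of these sets. This proves (a).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} S. Bu and W. Schachermayer, \emph{Approximation of Jensen measures by
image measures under holomorphic functions and applications}, Trans. Amer. Math.
Soc. \textbf{331} (1992), 585--608.

\bibitem{Cole} B. J. Cole, \emph{One-point parts and the peak point conjecture},
Ph.D. dissertation, Yale University, 1968.

\bibitem{CGI} B. J. Cole, S. N. Ghosh, and A. J. Izzo, \emph{A hull with no
nontrivial Gleason parts}, Indiana Univ. Math. J. \textbf{67} (2018), 739--752.

\bibitem{DF} H. G. Dales and J. F. Feinstein, \emph{Banach function algebras with
dense invertible group}, Proc. Amer. Math. Soc. \textbf{136} (2008), 1295--1304.

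\bibitem{DS} J. Duval and N. Sibony, \emph{Polynomial convexity, rational
convexity, and currents}, Duke Math. J. \textbf{79} (1995), 487--513.

\bibitem{Gam} T. W. Gamelin, \emph{Uniform Algebras}, 2nd ed., Chelsea, New York,
1984.

\bibitem{Gav} B. Gaveau, \emph{M\'ethodes de contr\^ole optimal en analyse
complexe. I. R\'esolution d'\'equations de Monge Amp\`ere}, J. Funct. Anal.
\textbf{25} (1977), 391--411.

\bibitem{Izzo} A. J. Izzo, \emph{A hull that contains no discs}, arXiv:1807.10963.

\bibitem{Nad} S. B. Nadler, Jr., \emph{Continuum Theory: An Introduction}, Marcel
Dekker, New York, 1992.

\bibitem{Nob} G. N\"obeling, \emph{Eine Versch\"arfung des $n$-Beinsatzes}, Fund.
Math. \textbf{18} (1932), 23--38.

\bibitem{Par} K. R. Parthasarathy, \emph{Probability Measures on Metric Spaces},
Academic Press, New York, 1967.

\bibitem{Pol} E. A. Poletsky, \emph{Holomorphic currents}, Indiana Univ. Math. J.
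\textbf{42} (1993), 85--144.

\bibitem{Rossi} H. Rossi, \emph{The local maximum modulus principle}, Ann. of Math.
(2) \textbf{72} (1960), 1--11.

\bibitem{Stol} G. Stolzenberg, \emph{A hull with no analytic structure}, J. Math.
Mech. \textbf{12} (1963), 103--111.

\bibitem{Wermer} J. Wermer, \emph{Polynomially convex hulls and analyticity}, Ark.
Mat. \textbf{20} (1982), 129--135.

\bibitem{Why} G. T. Whyburn, \emph{On $n$-arc connectedness}, Trans. Amer. Math.
Soc. \textbf{63} (1948), 452--456.

\bibitem{Wil} D. Williams, \emph{Probability with Martingales}, Cambridge
University Press, Cambridge, 1991.

\bibitem{Zip} L. Zippin, \emph{Independent arcs of a continuous curve}, Ann. of
Math. (2) \textbf{34} (1933), 95--113.

\end{thebibliography}

\end{document}
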